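\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Property}
\newtheorem{pro}{Proposition}
\newcommand{\Pc}{{\rm P}_{\rm c}}
\newcommand{\GF}{G_{\rm FB}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Ex}{{\rm E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\st}[2]{\stackrel{\rm (#1)}{#2}}
\newcommand{\done}{\hfill$\square$}

\begin{document}
\title{Tight Strong Converse Exponents and the Role of Feedback\\
for Degraded Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exponent of the probability of correct decoding for physically
degraded broadcast channels at rates outside the capacity region. We give a
single-letter function $E$, improving on Oohama's bound, such that the
exponents with and without feedback lie between $E$ and $2E$. We determine
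both exponents exactly near the capacity region of a channel with positive
transition probabilities, outside a bounded rectangle of rates for every
channel, and at all rates when the stronger receiver decodes both messages.
Feedback does not help in these cases. Contrary to a suggestion of Oohama,
we show that in general it does.
\end{abstract}

\section{The DBC with Feedback and Its Exponent Functions}

A degraded broadcast channel (DBC) has finite alphabets
${\cal X},{\cal Y},{\cal Z}$, is memoryless, and has transition probabilities
$$
W(y,z|x)=W_1(y|x)W_2(z|y).
$$
The messages $K$ and $L$ are independent and uniform on ${\cal K}_n$ and
${\cal L}_n$. With feedback, the input $X_t$ is a possibly random function
of $(K,L,Y^{t-1},Z^{t-1})$. Without feedback, $X^n$ is a possibly random
function of $(K,L)$. For decoders $\psi_1,\psi_2$ we put
$$
\Pc=\Pr\{\psi_1(Y^n)=K,\ \psi_2(Z^n)=L\}.
$$
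Logarithms are natural and $[a]^+=\max\{a,0\}$. For $R_1,R_2\ge0$ define
$$
\GF(R_1,R_2)=\lim_{n\to\infty}\min\Bigl(-\frac1n\log\Pc\Bigr),
$$
where the minimum is over feedback codes of length $n$ with
$\log|{\cal K}_n|\ge nR_1$ and $\log|{\cal L}_n|\ge nR_2$. The limit exists
because codes can be concatenated. Let $G$ be the same quantity without
feedback. Let $\GF^*$ and $G^*$ be the corresponding exponents when correct
decoding also requires receiver 1 to recover $L$. We often omit the
arguments $(R_1,R_2)$.

Let ${\cal P}$ be the set of distributions $p=p_{UX}W_1W_2$ with
$|{\cal U}|\le|{\cal X}|+1$. Set
$$
{\cal C}=\bigcup_{p\in{\cal P}}\{(R_1,R_2):0\le R_1\le I_p(X;Y|U),\
0\le R_2\le I_p(U;Z)\}.
$$
The study of broadcast channels began with Cover \cite{cov}. The following
is known about the capacity region.

\begin{Th}[\cite{ber,gal,elg}]
The capacity region of the DBC is ${\cal C}$, with or without feedback.
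\end{Th}

Ahlswede, G\'acs and K\"orner \cite{agk} proved the strong converse without
feedback. To state the known bound on the exponent, set
\begin{align*}
\omega_p^{(\mu)}&=\mu\log\frac{W_1(Y|X)}{p_{Y|U}(Y|U)}
 +\log\frac{p_{Z|U}(Z|U)}{p_Z(Z)},\qquad
\Omega^{(\mu,\lambda)}=\sup_{p\in{\cal P}}
 \log\Ex_p\exp\{\lambda\omega_p^{(\mu)}\},\\
F^{(\mu,\lambda)}(R_1,R_2)&=
 \frac{\lambda(\mu R_1+R_2)-\Omega^{(\mu,\lambda)}}{1+2\lambda+\lambda\mu},
\qquad F=\sup_{\mu,\lambda>0}F^{(\mu,\lambda)}.
\end{align*}

\begin{Th}[Oohama \cite{oh1,oh2}]
For every DBC, $G\ge\GF\ge F$, and $F>0$ outside ${\cal C}$.
\end{Th}

Since the same bound holds in both cases, it was suggested in \cite{oh2}
that $\GF=G$ might always hold.

We now introduce our exponent functions. Let ${\cal Q}$ be the set of
distributions $Q$ of $(U,X,Y,Z)$ with $|{\cal U}|\le|{\cal Y}|+|{\cal Z}|+2$
and $W(Y,Z|X)>0$ almost surely. No Markov condition is imposed. With all
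information quantities computed under $Q$, define
\begin{align*}
D(Q)&=\Ex_Q\log\frac{Q_{YZ|UX}(Y,Z|U,X)}{W(Y,Z|X)},\\
E(R_1,R_2)&=\min_{Q\in{\cal Q}}\bigl\{D(Q)+[R_1-I(X;Y|U)]^+
 +[R_2-I(U;Z)]^+\bigr\},\\
\Eb(R_1,R_2)&=\min_{Q\in{\cal Q}}\bigl\{D(Q)+[R_1-I(X;Y|U)]^+
 +[R_2-\min\{I(U;Y),I(U;Z)\}]^+\bigr\},\\
J(R_1)&=\min_{Q\in{\cal Q}}\bigl\{-\Ex_Q\log W(Y,Z|X)-H(Y|U,X,Z)-H(Z)
 +[R_1-I(U;Y)+I(U;Z)]^+\bigr\}.
\end{align*}
Write $E_0(R)=E(R,0)$. Let $C_1$ and $C_2$ be the capacities of the channels
$X\to Y$ and $X\to Z$. The following is proved in Appendix \ref{ap:prop}.

\begin{pr}\label{pr:1}\mbox{}
\begin{itemize}
\item[a)] The three minima are attained. They do not change if arbitrary
finite sets ${\cal U}$ are allowed.
\item[b)] $E$ is continuous and vanishes exactly on ${\cal C}$. The function
$E_0$ is convex and vanishes exactly on $[0,C_1]$.
\item[c)] $E_0(R_1+R_2)\le E\le\Eb\le\min\{2E,\ E_0(R_1)+R_2\}$.
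\item[d)] $F\le E$. The inequality is strict at every
$(R_1,R_2)\notin{\cal C}$ with $R_2>0$.
\end{itemize}
\end{pr}

Our first result holds for all channels and all rates.

\begin{Th}\label{th:A}
For every DBC,
$$
\max\{E,\ R_2+J(R_1)\}\le\GF\le G\le\Eb\le2E,
\qquad\quad \GF^*=G^*=\Eb.
$$
Moreover, every feedback code of length $n$ and rates at least $(R_1,R_2)$
satisfies $\Pc\le\exp\{-nE(R_1,R_2)\}$.
\end{Th}

This settles the problem in which the stronger receiver decodes both
messages. For the criterion of \cite{oh1,oh2} it determines the exponents
within a factor of two. Our second result gives their exact values in
several cases.

\begin{Th}\label{th:B}\mbox{}
\begin{itemize}
\item[a)] Suppose all entries of $W_2$ are positive, and let $\kappa>0$ be
the constant of Lemma \ref{lm:sdpi}. Then $\GF=G=E$ whenever $R_2=0$ or
\begin{equation}\label{eq:cond}
E(R_1,R_2)<E_0(R_1)+\kappa R_2.
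\end{equation}
If in addition $W_1$ has positive entries and $C_2>0$, these rate pairs
contain a neighborhood of ${\cal C}$ in $[0,\infty)^2$.
\item[b)] For every DBC, $\GF=G=E$ if $R_1\ge\log|{\cal Y}|$.
\item[c)] For every DBC, $\GF=G=R_2+J(R_1)$ if $R_2\ge\log|{\cal Z}|$.
\item[d)] If $W_1$ or $W_2$ is deterministic, then $\GF=G=E$ at all rates.
\end{itemize}
\end{Th}

The formula in c) can be strictly larger than $E$; see Appendix
\ref{ap:ex}. Our third result shows that the equality $\GF=G$ does not
extend to all rates.

\begin{Th}\label{th:C}
For every prime power $q$ there is a DBC for which, at
$(R_1,R_2)=(\log q,4\log q)$,
$$
\GF=2\log q,\qquad G\ge2\log q+\frac{\log q-36\log2}{39}.
$$
Thus $\GF<G$ for $q>2^{36}$, and $G-\GF$ can be arbitrarily large. The
strict inequality also occurs for a DBC with $C_2>0$ in which all entries
of $W_1$ and $W_2$ are positive.
\end{Th}

For the last channel, feedback is useless near ${\cal C}$ and at large
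rates, but useful in between. We do not obtain a formula for $G$ or $\GF$
throughout this bounded intermediate range. The following identity indicates
the difficulty. For a deterministic encoder $\varphi$ without feedback,
$$
|{\cal K}_n||{\cal L}_n|\,\Pc=\sum_{y^n,z^n}W_2^n(z^n|y^n)\,
W_1^n\bigl(y^n\big|\varphi(\psi_1(y^n),\psi_2(z^n))\bigr).
$$
Maximizing this sum is an exponential-moment version of lossy source coding
with a rate-limited helper \cite{bhotw}, with distortion $-\log W_1$. To our
knowledge even the rate region of that problem is unknown in general; see
\cite{csx} for recent progress on two-terminal source coding.

For a single receiver the exponent is due to Arimoto \cite{ari} and Dueck
and K\"orner \cite{dk}. Csisz\'ar and K\"orner \cite{ck} showed that feedback
does not change it. For broadcast channels without feedback, later work
includes a lower bound for degraded message sets \cite{oh3}, second-order
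converses \cite{lhv}, and an exponential strong converse for general
channels \cite{kk}. These works do not identify the exponent.

Our converses condition on correct decoding, as in Gu and Effros \cite{ge}
and Tyagi and Watanabe \cite{tw}. Takeuchi and Watanabe \cite{taw} and
Watanabe \cite{wat} obtained tight exponents in source coding by this method,
keeping Oohama's soft Markov constraints as part of the exponent. The term
$D(Q)$ plays the same role here. Lemma \ref{lm:E} uses the auxiliary
variable of \cite{elg,oh2}, Lemma \ref{lm:J} adapts the Wyner--Ziv converse
of \cite{wat}, and Lemma \ref{lm:ach} follows \cite{dk}. The feedback code of
Theorem \ref{th:C} forwards past channel information in spare capacity, an
idea used for nondegraded channels by Dueck \cite{due} and by Wu and Wigger
\cite{ww}. Lemma \ref{lm:int} uses conditionally independent copies, as in
Zhang and Yeung \cite{zy}.

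\section{Proofs of the Main Results}

We first state four lemmas and derive Theorems \ref{th:A} and \ref{th:B}
from them. We then construct the channel of Theorem \ref{th:C}. In the first
two lemmas, a feedback code of length $n$ and rates at least $(R_1,R_2)$ is
given.

\begin{lm}\label{lm:E}
We have $-\log\Pc\ge nE$. If receiver 1 must also recover $L$, then
$-\log\Pc\ge n\Eb$.
\end{lm}

\begin{lm}\label{lm:J}
We have $-\log\Pc\ge n(R_2+J(R_1))$.
\end{lm}

Both are proved in Appendix \ref{ap:conv}.

For the direct parts, consider an arbitrary broadcast channel
$\tilde W(y,z|\xi)$ with a finite input alphabet and a cost function
$c(\xi)$. Call $(r_1,r_2)$ \emph{attainable at cost} $c_0$ if there are
random codes without feedback whose rates tend to $(r_1,r_2)$, whose average
error probability tends to zero, and whose inputs satisfy
$\limsup\frac1n\sum_t\Ex\,c(\Xi_t)\le c_0$. We use two standard coding
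theorems \cite[Chs.~5 and 8]{ek}.
\begin{itemize}
\item[(S)] Superposition coding \cite{cov,ber}. For any law of $(U,\Xi)$,
the pair $(I(\Xi;Y|U),\min\{I(U;Y),I(U;Z)\})$ is attainable at cost
$\Ex\,c(\Xi)$, with receiver 1 decoding both messages.
\item[(M)] Marton coding \cite{mar}. For any law of $(V_1,V_2,\Xi)$, the
pair $([I(V_1;Y)-I(V_1;V_2)]^+,I(V_2;Z))$ is attainable at cost
$\Ex\,c(\Xi)$.
\end{itemize}
The cost statements hold because the codewords selected in these schemes are
jointly typical with probability tending to one. In (M) the input is drawn
letter by letter from its conditional law given $(V_1,V_2)$, and a
single-user code suffices if one coordinate of the pair is zero.

\begin{lm}\label{lm:ach}
Let $x(\cdot)$ map the inputs of $\tilde W$ into ${\cal X}$, and suppose that
$c(\xi)=D(\tilde W(\cdot|\xi)\|W(\cdot|x(\xi)))$ is finite for all $\xi$. If
$(r_1,r_2)$ is attainable at cost $c_0$, then
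$$
G\le c_0+[R_1-r_1]^++[R_2-r_2]^+.
$$
If receiver 1 decodes both messages in these codes, the bound holds for $G^*$.
\end{lm}

This is proved in Appendix \ref{ap:ach}. The next lemma, proved in Appendix
\ref{ap:sdpi}, is a strong data processing inequality that tolerates a
violation of the Markov chain $U\markov Y\markov Z$. Set
$$
D_1(Q)=\Ex_Q\log\frac{Q_{Y|UX}(Y|U,X)}{W_1(Y|X)},\qquad
D_2(Q)=\Ex_Q\log\frac{Q_{Z|UY}(Z|U,Y)}{W_2(Z|Y)}.
$$
Then
\begin{equation}\label{eq:dec}
D(Q)=D_1(Q)+D_2(Q)+I(X;Z|U,Y),\qquad
D_2(Q)\ge I(U;Z|Y)\ge I(U;Z)-I(U;Y).
\end{equation}

\begin{lm}\label{lm:sdpi}
Suppose $\rho=\max_{y,y',z}W_2(z|y)/W_2(z|y')$ is finite. Choose $s>0$ so
small that $\sigma=(1+s)\rho^s(1-1/\rho)<1$, and put
$\kappa=s(1-\sigma)/(1+s)$. Then every $Q\in{\cal Q}$ with $I(U;Z)>I(U;Y)$
satisfies $D_2(Q)\ge\kappa I(U;Z)$.
\end{lm}

{\it Proof of Theorem \ref{th:A}:}
The lower bounds are Lemmas \ref{lm:E} and \ref{lm:J}. Given $Q\in{\cal Q}$,
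take $\Xi=(U,X)$ on its support, $x(u,x)=x$, and $\tilde W=Q_{YZ|UX}$. Then
$\Ex\,c(\Xi)=D(Q)$, so (S) and Lemma \ref{lm:ach} give $G^*\le\Eb$. The
remaining claims follow from $\GF\le G\le G^*$, $\GF^*\le G^*$ and Property
\ref{pr:1} c). \done

{\it Proof of Theorem \ref{th:B}:}
a) If $R_2=0$, then $\Eb=E$ by definition. Otherwise let $Q$ attain $E$, and
suppose that $I(U;Z)>I(U;Y)$. Then
$$
E\st{a}{\ge}D_1(Q)+[R_1-I(X;Y|U)]^++\kappa I(U;Z)+[R_2-I(U;Z)]^+
\st{b}{\ge}E_0(R_1)+\kappa R_2.
$$
Step (a) uses (\ref{eq:dec}) and Lemma \ref{lm:sdpi}. Step (b) uses
$\kappa<1$ and the test distribution $Q_{UXY}W_2$ for $E_0$. Hence
(\ref{eq:cond}) forces $I(U;Z)\le I(U;Y)$, which gives $\Eb=E$. Theorem
\ref{th:A} now applies.

Condition (\ref{eq:cond}) is open and holds at each point of ${\cal C}$ with
$R_2>0$. It remains to treat rates near $[0,C_1]\times\{0\}$. Assume that
$W_1$ is positive and $C_2>0$. Let $p_X$ achieve $C_1$, with output law
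$p_Y$. For small $\delta>0$, the matrix $(1+\delta)W_1-\delta p_Y$ is a
channel. Its conditional divergence from $W_1$ is $O(\delta^2)$. Its mutual
information is at least $(1+\delta)C_1$, by convexity of mutual information
in the channel. Therefore $E_0((1+\delta)C_1)=O(\delta^2)$. As $E_0$ is
convex, there is $h\in(0,C_1)$ such that its slopes on $[0,C_1+2h]$ are less
than $\kappa C_2/(4C_1)$.

Let $R_1<C_1+h$, and let $\theta=R_2/C_2\in(0,1/2)$ be so small that
$(C_1+h)/(1-\theta)\le C_1+2h$. Mix two distributions and include the mixing
index in $U$. With weight $\theta$ use $U=X$, the true channel, and an input
achieving $C_2$. With weight $1-\theta$ use a minimizer for
$E_0(R_1/(1-\theta))$. The mixture has $I(U;Z)\ge R_2$ and shows that
$E\le E_0(R_1/(1-\theta))$. Since
$R_1/(1-\theta)-R_1\le4C_1R_2/C_2$, condition (\ref{eq:cond}) follows.

b) We always have $I(X;Y|U)\le\log|{\cal Y}|$. Hence
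$E_0(R_1+R_2)=E_0(R_1)+R_2$, and Property \ref{pr:1} c) gives $\Eb=E$.

c) Let $Q$ attain $J(R_1)$. Take $\Xi=(U,X,Z)$ on its support, and
$$
x(u,x,z')=x,\qquad \tilde W(y,z|u,x,z')=Q_{Y|UXZ}(y|u,x,z')\,1\{z=z'\}.
$$
Then $\Ex\,c(\Xi)=-\Ex_Q\log W(Y,Z|X)-H(Y|U,X,Z)$. Apply (M) with $V_1=U$
and $V_2=Z$, so that $r_2=H(Z)\le R_2$ and $r_1\ge I(U;Y)-I(U;Z)$. Lemma
\ref{lm:ach} gives $G\le R_2+J(R_1)$, which matches Lemma \ref{lm:J}.

d) If $W_2$ is deterministic, then $I(U;Z)\le I(U;Y)$ for all
$Q\in{\cal Q}$, so $\Eb=E$. If $W_1$ is deterministic, take $\Xi=(U,X)$ and
$\tilde W=Q_{YZ|UX}$ for a minimizer $Q$ of $E$. Apply (M) with $V_1=Y$,
which is a function of $X$, and $V_2=U$. This gives $r_1=H(Y|U)=I(X;Y|U)$
and $r_2=I(U;Z)$. Lemma \ref{lm:ach} yields $G\le E$. \done

We turn to Theorem \ref{th:C}. Let $\FF$ be the field with $q$ elements, and
let $\FF_j$ be the set of polynomials over $\FF$ of degree at most $j$. The
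channel input is
$$
X=(g,h,c)\in\FF_1\times\FF_2\times\FF.
$$
The channel draws $A$ and $B$ independently and uniformly from $\FF$. It
then draws $M$ uniformly from the $q^2$ polynomials in $\FF_2$ with
$M(B)=h(B)$. The outputs are
\begin{equation}\label{eq:ch}
Y=\bigl(A,\ B,\ g,\ h(B),\ c+h(A)\bigr),\qquad Z=\bigl(A,\ g(A),\ M\bigr).
\end{equation}
Since $Z$ is generated from $Y$ alone, this is a DBC.

\begin{pro}\label{pro:gap}
For the channel (\ref{eq:ch}), consider a code with $|{\cal K}_n|\ge q^n$
and $|{\cal L}_n|\ge q^{4n}$, and write $\Pc=q^{-n(2+d)}$. Then $d\ge0$. If
the code does not use feedback, then $39d\ge1-36\log_q2$.
\end{pro}

The proof is in Appendix \ref{ap:gap}.

{\it Proof of Theorem \ref{th:C}:}
Proposition \ref{pro:gap} gives the bound on $G$ and shows
$\GF\ge2\log q$. For the reverse inequality, let $K=(c_t)_{t\le n}$ and
$L=(\ell_t,h_t)_{t\le n}$, with $c_t,\ell_t\in\FF$ and $h_t\in\FF_2$. At time
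$t$ the encoder sends $(g_t,h_t,c_t)$, where
$$
g_1(v)=\ell_1,\qquad g_t(v)=\ell_t+h_{t-1}(A_{t-1})\,v\quad(t\ge2).
$$
It knows $A_{t-1}$ from the feedback. Receiver 1 reads $h_{t-1}(A_{t-1})$
from $g_t$ and so recovers $c_1,\dots,c_{n-1}$. It guesses $c_n=0$. Receiver
2 guesses $h_t=M_t$ for all $t$, and then solves for $\ell_t$ from
$g_t(A_t)$. Both are correct if $c_n=0$ and $M_t=h_t$ for all $t$. Hence
$\Pc\ge q^{-2n-1}$, and $\GF=2\log q$.

For the last claim, fix $q>2^{36}$. Put $W_i'=(1-\delta)W_i+\delta u_i$,
where $u_i$ is uniform on the output alphabet of $W_i$. The new channel has
positive entries and $C_2>0$. Since $W'\ge(1-\delta)^2W$ entrywise,
$$
\GF(W')\le\GF(W)-2\log(1-\delta).
$$
Receivers of $W$ with shared randomness can simulate $W'$. With probability
$\delta$ they replace $(Y,Z)$ by a pair drawn from $u_1W_2$. Then,
independently with probability $\delta$, receiver 2 replaces its symbol by a
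uniform one. Fixing the best value of the shared randomness gives
$G(W')\ge G(W)$. The gap therefore persists for small $\delta$. \done

\appendix

\subsection{Cardinality Bound and Proof of Property \ref{pr:1}}\label{ap:prop}

a) The admissible conditional laws $Q_{XYZ|U=u}$ form a compact convex set.
To preserve $E$ and $\Eb$, it suffices to preserve $Q_Y$, $Q_Z$, $H(Y|U)$,
$H(Z|U)$, $I(X;Y|U)$ and $D(Q)$. These are averages over $u$ of
$|{\cal Y}|+|{\cal Z}|+2$ continuous functions, so the support lemma
\cite[App.~C]{ek} applies. For $J$, replace the last two quantities by
$-\Ex_Q\log W(Y,Z|X)-H(Y|U,X,Z)$. The minima are attained because ${\cal Q}$
is compact and the objectives are continuous.

b) $E$ is 1-Lipschitz in each rate. We have $D(Q)=0$ exactly when
$Q=Q_{UX}W_1W_2$. As ${\cal C}$ is unchanged when larger sets ${\cal U}$ are
allowed, the zero sets are as stated. Convexity of $E_0$ follows by mixing
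two distributions and including the mixing index in $U$.

c) Let $Q$ attain $E$, and write $a=[R_1-I(X;Y|U)]^+$ and
$b=[R_2-I(U;Z)]^+$. By (\ref{eq:dec}), $\Eb\le E+D_2(Q)\le2E$. Using a
minimizer of $E_0(R_1)$ in $\Eb$ gives $\Eb\le E_0(R_1)+R_2$. The inequality
$E\le\Eb$ is clear.

Let $Q'=Q_{XY}W_2$ with $U$ constant. Then $D(Q')=D_1(Q)-I(U;Y|X)$, and
$$
R_1+R_2-I(X;Y)\le a+b+I(U;Y|X)+I(U;Z)-I(U;Y)\le a+b+I(U;Y|X)+D_2(Q).
$$
Hence $E_0(R_1+R_2)\le D_1(Q)+D_2(Q)+a+b\le E$.

d) With the same $Q$, let $p=Q_{UX}W_1W_2$, so that $D(Q\|p)=D(Q)$. We have
\begin{align*}
\Ex_Q\log\frac{W_1(Y|X)}{p_{Y|U}(Y|U)}
&=I(X;Y|U)-D_1(Q)+D(Q_{Y|U}\|p_{Y|U}|Q_U)\ge I(X;Y|U)-D(Q),\\
\Ex_Q\log\frac{p_{Z|U}(Z|U)}{p_Z(Z)}
&=I(U;Z)-D(Q_{Z|U}\|p_{Z|U}|Q_U)+D(Q_Z\|p_Z)\ge I(U;Z)-D(Q).
\end{align*}
Enlarging ${\cal U}$ does not increase $\Omega^{(\mu,\lambda)}$
\cite[App.~A]{oh2}. The variational formula for divergence therefore gives
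$\Omega^{(\mu,\lambda)}\ge\lambda\Ex_Q\omega_p^{(\mu)}-D(Q)$. Consequently
$$
\lambda(\mu R_1+R_2)-\Omega^{(\mu,\lambda)}
\le\lambda\mu a+\lambda b+(1+\lambda+\lambda\mu)D(Q)
\le(1+\lambda+\lambda\mu)E.
$$
With $\theta=\lambda/(1+2\lambda+\lambda\mu)$, this says that
$F^{(\mu,\lambda)}\le(1-\theta)E$. Thus $F\le E$. Applying the same bound at
$(R_1,0)$, we get
$$
F^{(\mu,\lambda)}(R_1,R_2)\le\min\{(1-\theta)E,\ E_0(R_1)+\theta R_2\}.
$$
The supremum of the right side over $\theta>0$ is less than $E$ whenever
$E>E_0(R_1)$. This condition holds outside ${\cal C}$ when $R_2>0$. Indeed,
if $R_1\le C_1$, then $E_0(R_1)=0<E$. If $R_1>C_1$, then
$E\ge E_0(R_1+R_2)>E_0(R_1)$ by b) and c). \done

\subsection{Proofs of Lemmas \ref{lm:E} and \ref{lm:J}}\label{ap:conv}

Since $\Pc$ is affine in each row of the encoder's stochastic matrices, we
may assume that the encoder is deterministic. We may also assume $\Pc>0$. In
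this appendix all random variables have their joint law conditioned on
correct decoding. Thus $K$ is a function of $Y^n$, $L$ is a function of
$Z^n$, and $X_t$ is a function of $(K,L,Y^{t-1},Z^{t-1})$. On its support the
conditioned law equals the original law divided by $\Pc$. Therefore
\begin{equation}\label{eq:id}
-\log\Pc=\log|{\cal K}_n|+\log|{\cal L}_n|-H(K,L,Y^n,Z^n)
-\sum_{t=1}^n\Ex\log W(Y_t,Z_t|X_t).
\end{equation}

{\it Proof of Lemma \ref{lm:E}:}
Let $U_t=(L,Y^{t-1},Z^{t-1})$ and $Q_t=Q_{U_tX_tY_t}Q_{Z_t|U_tY_t}$, where
the factors are taken from the conditioned law. Then $Q_t$ has the same
$(U,X,Y)$ and $(U,Y,Z)$ marginals as $(U_t,X_t,Y_t,Z_t)$. Because
$W=W_1W_2$,
$$
D(Q_t)=-\Ex\log W(Y_t,Z_t|X_t)-H(Y_t|U_t,X_t)-H(Z_t|U_t,Y_t).
$$
Put
$$
s_t=H(Y_t|U_t,X_t)+H(Z_t|U_t,Y_t)-H(Y_t,Z_t|K,U_t).
$$
We have $s_t\ge0$, since $X_t$ is a function of $(K,U_t)$. The chain rule
turns (\ref{eq:id}) into
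\begin{equation}\label{eq:three}
-\log\Pc=\sum_tD(Q_t)
+\Bigl\{\log|{\cal K}_n|-H(K|L)+\sum_ts_t\Bigr\}
+\bigl\{\log|{\cal L}_n|-H(L)\bigr\}.
\end{equation}
Both terms in braces are nonnegative. Furthermore,
\begin{align*}
H(K|L)&=I(K;Y^n,Z^n|L)=\sum_tI(K;Y_t,Z_t|U_t)
 =\sum_t\{I(X_t;Y_t|U_t)+s_t\},\\
H(L)&=I(L;Z^n)=\sum_tI(L;Z_t|Z^{t-1})\le\sum_tI(U_t;Z_t).
\end{align*}
The two terms are therefore at least $[nR_1-\sum_tI(X_t;Y_t|U_t)]^+$ and
$[nR_2-\sum_tI(U_t;Z_t)]^+$, respectively. If receiver 1 recovers $L$, we
also have $H(L)=I(L;Y^n)\le\sum_tI(U_t;Y_t)$.

Let $Q$ be the uniform mixture of the $Q_t$, with the index $t$ included in
$U$. Then $D(Q)$ and $I(X;Y|U)$ equal the corresponding averages over $t$,
while $I(U;Y)$ and $I(U;Z)$ are at least the averages. Both claims follow
from (\ref{eq:three}) and Property \ref{pr:1} a). \done

{\it Proof of Lemma \ref{lm:J}:}
Let $V_t=(K,Y^{t-1},Z_{t+1}^n)$. Let $T$ be uniform on $\{1,\dots,n\}$ and
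independent of the other variables. Set
$(U,X,Y,Z)=((T,V_T),X_T,Y_T,Z_T)$. Since $L$ is a function of $Z^n$, the
triple $(V_t,X_t,Z_t)$ is a function of $(K,Z^n,Y^{t-1})$. Hence
$$
H(K,L,Y^n,Z^n)=H(K,Z^n)+H(Y^n|K,Z^n)\le H(K,Z^n)+nH(Y|U,X,Z).
$$
Put $\Delta=\log|{\cal K}_n|-H(K,Z^n)$. On the one hand,
$\Delta\ge-H(Z^n)\ge-nH(Z)$. On the other hand,
\begin{align*}
\Delta&\st{a}{=}\log|{\cal K}_n|-H(Y^n)+H(Y^n|K)-H(Z^n|K)\\
&\st{b}{=}\log|{\cal K}_n|-H(Y^n)+\sum_t\{H(Y_t|V_t)-H(Z_t|V_t)\}\\
&\ge n\{R_1-I(U;Y)+I(U;Z)-H(Z)\}.
\end{align*}
Step (a) holds because $K$ is a function of $Y^n$. Step (b) is the
telescoping sum of $H(Y^t,Z_{t+1}^n|K)-H(Y^{t-1},Z_t^n|K)$. Thus
$\Delta/n\ge-H(Z)+[R_1-I(U;Y)+I(U;Z)]^+$. Substituting into (\ref{eq:id})
and using Property \ref{pr:1} a) proves the lemma. \done

\subsection{Proof of Lemma \ref{lm:ach}}\label{ap:ach}

Use the random code for $\tilde W$ on $W$, transmitting $x(\Xi_t)$ and
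keeping the decoders. Compare the two joint laws of the codebook, the
messages, $\Xi^n$ and the outputs. The divergence of the law for $\tilde W$
from the law for $W$ is $\sum_t\Ex\,c(\Xi_t)$. Let $\epsilon_n\to0$ be the
error probability on $\tilde W$. Data processing with the indicator of
correct decoding gives
$$
(1-\epsilon_n)\log\frac1{\Pc}-\log2\le n(c_0+o(1)),
$$
where $\Pc$ is averaged over the codebook. Some codebook therefore has
$\Pc\ge\exp\{-n(c_0+o(1))\}$.

If a message set is too small, enlarge it and encode the new messages
arbitrarily. This reduces $\Pc$ by at most the factor by which the set grew.
The two factors contribute $[R_1-r_1]^++[R_2-r_2]^++o(1)$ to the exponent.
\done

\subsection{Proof of Lemma \ref{lm:sdpi}}\label{ap:sdpi}

Let $P$ be the law of $(U,Z)$ under $Q_{UY}W_2$, and put
$r(u,z)=P_{Z|U}(z|u)/P_Z(z)$. Then $0<r\le\rho$. Each row of $W_2$ dominates
$1/\rho$ times one fixed row. So $W_2$ is a mixture of a constant channel,
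with weight $1/\rho$, and another channel. By convexity and data processing,
$$
I_P(U;Z)\le(1-1/\rho)I_Q(U;Y),\qquad
\delta:=D(Q_{UZ}\|P)\le D_2(Q).
$$
For $0<r\le\rho$ we have
$$
r^{1+s}-1-(1+s)(r-1)\le s(1+s)\rho^s\,(r\log r-r+1).
$$
Indeed, both sides and their first derivatives vanish at $r=1$, and their
second derivatives are ordered. Averaging over $P_U\times P_Z$ gives
$\Ex_P\,r^s-1\le s(1+s)\rho^sI_P(U;Z)\le s\sigma I_Q(U;Y)$. Hence
$$
I_Q(U;Z)\st{a}{\le}\delta+\Ex_Q\log r
\st{b}{\le}\delta+\frac1s\bigl(\delta+\log\Ex_P\,r^s\bigr)
\le\frac{1+s}{s}D_2(Q)+\sigma I_Q(U;Y).
$$
Step (a) drops the term $-D(Q_Z\|P_Z)$. Step (b) is the variational formula
for divergence. If $I_Q(U;Y)<I_Q(U;Z)$, rearranging gives the claim. \done

\subsection{Proof of Proposition \ref{pro:gap}}\label{ap:gap}

In this appendix, entropies are taken to base $q$ and divided by $n$. A
symbol without a time index denotes a sequence of length $n$; for example,
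$g(A)=(g_t(A_t))_{t\le n}$. Put $\tau=\log_q2$. We need the following lemma.

\begin{lm}\label{lm:int}
Let $k\in\{2,3\}$. Let $f\in(\FF_{k-1})^n$, $A\in\FF^n$ and $V$ be finite
random variables with any joint law. Then
$$
H(f|V)\le k\{H(f(A)|A,V)+1-H(A|f,V)\}+\beta_k,
$$
where $\beta_2=\tau$ and $\beta_3=3\tau$.
\end{lm}

{\it Proof:}
Given $(f,V)$, draw ${\bf A}=(A^{(1)},\dots,A^{(k)})$ as independent copies
from the conditional law of $A$. Let $r_t$ be the number of distinct values
among $A^{(1)}_t,\dots,A^{(k)}_t$, and let $r=\frac1n\sum_t\Ex\,r_t$. At each
$t$ there are two possible patterns of equalities if $k=2$, and five if
$k=3$. Describing the patterns and then the distinct values gives
$H({\bf A})\le\beta_k+r$.

Exactly $q^{k-r_t}$ polynomials in $\FF_{k-1}$ take prescribed values at
$r_t$ distinct points. Therefore
$$
H(f|{\bf A},V)\le\sum_{i=1}^kH(f(A^{(i)})|A^{(i)},V)+k-r
=kH(f(A)|A,V)+k-r.
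$$
Adding the two bounds and using $H(f,{\bf A}|V)=H(f|V)+kH(A|f,V)$ proves the
lemma. \done

{\it Proof of Proposition \ref{pro:gap}:}
We may assume that the encoder is deterministic and that $\Pc>0$. We may
also assume $|{\cal K}_n|=q^n$ and $|{\cal L}_n|=q^{4n}$. Indeed, deleting
the messages with the smallest conditional success probability, first from
one set and then from the other, does not decrease $\Pc$.

Put $S=g(A)$, so that $Z=(A,S,M)$. With or without feedback, each possible
value of $(K,L,A,B,M)$ has probability $q^{-9n}$. On the event of correct
decoding we have $L=\psi_2(Z)$, so these values correspond one-to-one to the
values of $(K,A,B,S,M)$. The latter range over a set of size $q^{7n}$.
Exactly $q^{n(7-d)}$ of them lead to correct decoding, and thus $d\ge0$.

From now on assume that there is no feedback, and condition on correct
decoding. Then $(g,h,c)$ is a function of $(K,L)$, $L$ is a function of $Z$,
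and $K$ is a function of $Y$. The conditioned law is uniform, so
\begin{equation}\label{eq:ent}
H(K,A,B,S,M)=H(K,L,A,B,M)=7-d.
\end{equation}
Each of $K,A,B,S$ has entropy at most 1, and $H(M)\le3$. It follows that
\begin{equation}\label{eq:def}
H(B|K,Z)\ge1-d,\qquad H(K|Z,B)\ge1-d,\qquad I(K;Z)\le d.
\end{equation}

{\it Step 1: $M$ is nearly determined by the input.}
Let $\nu$ be the expected fraction of times $t$ with $M_t\ne h_t$. The pair
$(K,Z)$ determines $M$ and $h$. At each such time, $B_t$ is one of at most
two roots of $M_t-h_t$. Hence $H(B|K,Z)\le1-\nu+\tau$, and (\ref{eq:def})
gives $\nu\le d+\tau$. Given $(h,B)$, we can describe $M$ by the set of these
times and one of $q^2$ values at each of them. So
\begin{equation}\label{eq:M}
H(M|h,B)\le\tau+2\nu\le2d+3\tau.
\end{equation}

{\it Step 2: $A$ is nearly independent of the messages.}
We have $H(K,L,B)\le6$, and $h$ is a function of $(K,L)$. By (\ref{eq:ent})
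and (\ref{eq:M}),
\begin{equation}\label{eq:A}
H(A|K,L,B)\ge7-d-6-H(M|h,B)\ge1-3d-3\tau.
\end{equation}

{\it Step 3: $g$ is nearly determined by $L$.}
Since $S$ is a function of $(K,L,A)$, and $(A,S,L)$ is a function of $Z$,
$$
H(S|A,L)=I(K;S|A,L)\le I(K;Z)\le d.
$$
Also $H(A|g,L)\ge H(A|K,L,B)$. Lemma \ref{lm:int} with $k=2$ and $V=L$,
together with (\ref{eq:A}), gives
\begin{equation}\label{eq:g}
H(g|L)\le2(d+3d+3\tau)+\tau=8d+7\tau.
\end{equation}

{\it Step 4: a consequence of decoding $K$.}
Define $f_t=c_t+h_t\in\FF_2$, $\Gamma=(B,g,h(B))$ and $V=(K,\Gamma)$. Then
$Y=(A,\Gamma,f(A))$. As $h(B)=M(B)$, the pair $(A,\Gamma)$ is a function of
$(Z,B,g)$. By (\ref{eq:def}) and (\ref{eq:g}),
$$
H(K|A,\Gamma)\ge H(K|Z,B)-H(g|Z,B)\ge1-d-H(g|L)\ge1-9d-7\tau.
$$
Because $K$ is a function of $Y$,
$$
H(f(A)|A,V)=H(f(A)|A,\Gamma)-H(K|A,\Gamma)\le9d+7\tau.
$$
The pair $(f,V)$ is a function of $(K,L,B)$, so $H(A|f,V)\ge1-3d-3\tau$ by
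(\ref{eq:A}). Lemma \ref{lm:int} with $k=3$ gives
\begin{equation}\label{eq:f}
H(f|V)\le3(12d+10\tau)+3\tau=36d+33\tau.
\end{equation}

{\it Step 5: counting.}
The pair $(f,V)$ determines $h$, since $h_t=f_t-f_t(B_t)+h_t(B_t)$. The pair
$(V,A)$ determines $K$, $B$ and $S$. Also $H(V)\le1+1+2+1=5$. From
(\ref{eq:ent}), (\ref{eq:M}) and (\ref{eq:f}) we obtain
$$
7-d\le H(V)+H(A)+H(f|V)+H(M|h,B)\le6+38d+36\tau.
$$
This is the inequality $39d\ge1-36\tau$. \done

\subsection{A Channel with $\GF>E$}\label{ap:ex}

Let $X=(X_1,X_2)\in\{0,1\}^2$ and $T=X_1\oplus X_2$. Let
$Y=(A,X_A,\tilde T)$, where $A$ is uniform on $\{1,2\}$ and, independently,
$\tilde T$ is $T$ erased with probability $1/2$. Let $Z=\tilde T$ if there is
no erasure, and let $Z$ be a fair bit otherwise. Then $W_{Z|X}(T|X)=3/4$.
Take $R_1=R_2=\log2$. Choosing $X$ uniform, $U=T$, and the channel
conditioned on $Z=T$ shows that $E\le\log(4/3)$.

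By Theorem \ref{th:B} c), $\GF$ is the minimum over $Q\in{\cal Q}$ of
$$
-\Ex_Q\log W_{Z|X}(Z|X)+D(Q_{Y|UXZ}\|W_{Y|XZ}|Q_{UXZ})
+\{\log2-H(Z)\}+[\log2-I(U;Y)+I(U;Z)]^+.
$$
Suppose this minimum is at most $\log(4/3)$. Then at a minimizer $Z=T$
almost surely and the last three terms vanish. So $Z$ is uniform. Moreover,
$A$ and the erasure event, which now has probability $1/3$, are independent
of each other and of $(U,X,Z)$. Hence
$$
\log2\le I(U;Y|Z)-I(U;Z|Y)
=\frac12\sum_{a=1,2}\Bigl\{I(U;X_a|Z)-\frac13I(U;Z|X_a)\Bigr\}.
$$
For $a=1,2$ this forces $I(X_a;Z)=0$, $H(X_a|U,Z)=0$ and $I(U;Z|X_a)=0$.
Thus $Z$ is independent of $(U,X_a)$, and so $H(X_a|U)=0$. Then
$Z=X_1\oplus X_2$ is a function of $U$, although it is uniform and
independent of $U$. This contradiction proves $\GF>\log(4/3)\ge E$. \done

\end{document}
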